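# INNER COHOMOMORPHISMS OF GENERALIZED OPERADS AS COENDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Borisov and Manin on inner cohomomorphisms of generalized operads. Each component of the cohomomorphism operad is written as one coequalizer, from which the operad structure and the universal property are read off. Presentations are handled by marking vertices. The proof uses no free operads, triples or ideals, and the ground category need not be abelian.

## § 0. Introduction

**0.1. The theorem of Borisov and Manin.** Let $\Gamma$ be an abstract category of labeled graphs. Let $\mathcal G$ be an abelian symmetric monoidal category with inner cohomomorphisms, whose tensor product is exact, and which satisfies the standing assumption on colimits of [BM, 1.5.5]. We consider $\Gamma$-operads in $\mathcal G$; the definitions are recalled in Sec. 1. The componentwise tensor product is denoted $\bigcirc$.

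A *pair* $\mathcal A$ is a morphism of collections $i_A:A_1\to A$ whose target is an operad. It is a *presentation* if $A_1$ generates $A$. A morphism of pairs is a morphism of collections together with a morphism of operads, forming a commutative square.

For two pairs $\mathcal A,\mathcal B$, an object of the category $\mathcal A\Rightarrow\mathcal B$ consists of an operad $F$, a morphism of operads $u:A\to F\bigcirc B$, and a morphism of collections $u_1:A_1\to F\bigcirc B_1$ with $(1\bigcirc i_B)u_1=u\,i_A$. Morphisms are operad morphisms $F\to F'$ compatible with these data.

The main result of [BM] is its Theorem 2.2. We spell out its last assertion as it is interpreted in [BM, 2.4].

**0.1.1. Theorem.** *Let $\mathcal A,\mathcal B$ be presentations. Put $E_1=\underline{\mathrm{cohom}}(A_1,B_1)$, and let $\eta:A_1\to E_1\bigcirc B_1$ be the coevaluation.*

*a) There is an initial object $(E,\delta,\delta_1)$ in $\mathcal A\Rightarrow\mathcal B$, necessarily unique up to unique isomorphism.*

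*b) The operad $E$ has a presentation $\mathcal E=(i_E:E_1\to E)$ with $\delta_1=(i_E\bigcirc1)\eta$.*

*c) Let $\mathcal F=(i_F:F_1\to F)$ be a presentation, and let $u:A\to F\bigcirc B$ be induced by $u_1:A_1\to F_1\bigcirc B_1$. Exactly one morphism of pairs $(p_1,p):\mathcal E\to\mathcal F$ carries $(\eta,\delta)$ to $(u_1,u)$, and $p$ is the canonical morphism provided by a).*

**0.2. The idea of the proof.** Forget presentations for a moment. Suppose that $\mathcal G$ consists of finite-dimensional vector spaces and that the category of graphs over each $\sigma$ is essentially finite. Pull $A$ and $B$ back to this category, and let $E(\sigma)$ be the dual of the space of natural transformations between them:
$$
E(\sigma)=\int^{\beta\to\sigma}A(\beta)\otimes B(\beta)^* .
$$
This is visibly functorial in $\sigma$. A graph over $\sigma\sqcup\sigma'$ is a pair of graphs, one over each part, so $E(\sigma\sqcup\sigma')=E(\sigma)\otimes E(\sigma')$. Thus $E$ is already an operad, and it turns out to be the universal one.

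Two adjustments give the full theorem. Without duals, cohomomorphisms do not commute with tensor products, so we form them one vertex at a time. And a pair $A_1\to A$ is itself an operad, for graphs with some vertices marked, so presentations need no separate construction.

**0.3. Earlier work.** The theorem extends a result of Manin on associative algebras [Ma]. The proof in [BM, Sec. 2] first identifies operads with algebras over a triple and constructs free operads. It then produces an ideal in the free operad on $E_1$ and descends a coaction to the quotient, using exactness. The related constructions of [AJ] and [AGV] also start from free algebras.

A second method, given without presentations in [BM, Sec. 3], is the adjoint lifting theorem. It requires monadicity and coequalizers of operads, for which see [Ge]. Unwinding it leads to a coequalizer of the same shape as ours. Our point is that this coequalizer can be written down and checked directly, with none of those prerequisites.

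The idea of using a coend comes from Tannaka reconstruction. Raedschelders and Van den Bergh [RV1], [RV2], following Pareigis, realize Manin's bialgebra of a quadratic algebra as a coend over a monoidal category. Lyubinin [Ly] forms coends of cohomomorphisms in the absence of duals. Passing to slices imitates the usual formula for the inner Hom of presheaves. The reduction to unions of corollas, and the Fubini argument for monoidality, are familiar from [Ge], [KW] and [BKW]. I have not found the vertexwise formula below, or the treatment of presentations by marking, in the literature.

**0.4. Plan of the paper.** Sec. 1 recalls the definitions and isolates the one property of graphs that we need. In Sec. 2 we construct $E$ and deduce Theorem 0.1.1. Only definitions are taken from [BM].

## § 1. Background

**1.1. Graphs and operads.** A morphism in the category $Gr$ of finite graphs [BM, 1.2.1] consists of a surjection on vertices, a contravariant injection on flags, and a pairing of the contracted tails. It is a *grafting* if the first two maps are bijective. A *corolla* has one vertex and no edges. The empty graph has no morphisms to or from other graphs, and we leave it out.

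The category $\Gamma$ is symmetric monoidal and comes with a symmetric monoidal functor $\psi:(\Gamma,\sqcup)\to(Gr,\sqcup)$. We use axioms (ii), (iv) and (v) of [BM, Definition 1.3]:

(Γ1) The functor $\psi$ is faithful.

(Γ2) Every $\sigma$ is the target of a grafting $t_\sigma:\bar\sigma=\bigsqcup_v\sigma_v\to\sigma$ from a union of corollas. It is unique up to reordering and isomorphisms of the $\sigma_v$, the corollas of the vertices of $\sigma$.

(Γ3) For every $h:\tau\to\sigma$ there are morphisms $h_v:\tau^v\to\sigma_v$ and a grafting $k:\bigsqcup_v\tau^v\to\tau$ such that $hk=t_\sigma\circ\bigsqcup_v h_v$.

A *tensor functor* is a strong symmetric monoidal functor. Morphisms of tensor functors are monoidal natural transformations. A *$\Gamma$-operad* is a tensor functor $\Gamma\to\mathcal G$ which inverts graftings. A *collection* is a functor on corollas and their isomorphisms.

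A union $\alpha=\bigsqcup_w\alpha_w$ of a nonempty finite family of corollas is called an *aggregate*. Objects and morphisms of $\mathcal G$ attached to corollas are always extended to aggregates by tensor product, for example $A_1(\alpha)=\bigotimes_wA_1(\alpha_w)$. Reorderings of factors are suppressed.

The collection $A_1$ *generates* $A$ if, for each corolla $c$, the composites
$$A_1(\alpha)\to A(\alpha)\to A(c),$$
indexed by morphisms $\alpha\to c$ from aggregates, are jointly epimorphic. This is the surjectivity condition of [BM, 2.1]. There all morphisms $\tau\to c$ are allowed, but $\tau\to c$ and $\bar\tau\to\tau\to c$ contribute the same map.

**1.2. Hereditary categories.** The following condition is the one studied in [Ge], [KW] and [BKW].

**1.2.1. Definition.** *Let $\Lambda$ be a symmetric monoidal category whose objects are the aggregates formed from some class of objects, called corollas. It is hereditary if every morphism $f:\alpha\to\beta$ can be written uniquely as*
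$$
f=\bigsqcup_v f_v,\qquad f_v:\alpha^v\to\beta_v,
$$
*where the $\beta_v$ are the corollas of $\beta$ and the subaggregates $\alpha^v$ partition $\alpha$. A $\Lambda$-operad is a tensor functor $\Lambda\to\mathcal G$.*

In a hereditary category, an object over $\sigma\sqcup\sigma'$ splits into its parts over $\sigma$ and $\sigma'$, and morphisms over $\sigma\sqcup\sigma'$ respect this splitting. Hence $\sqcup$ is an equivalence of categories
$$
\Lambda/\sigma\times\Lambda/\sigma'\ \simeq\ \Lambda/(\sigma\sqcup\sigma').\tag{1.1}
$$

**1.2.2. Lemma.** *The full subcategory $\Lambda$ of aggregates in $\Gamma$ is hereditary and has finite Hom sets. Restriction is an equivalence from $\Gamma$-operads to $\Lambda$-operads.*

**Proof.** Finiteness follows from (Γ1). Apply (Γ3) to a morphism $g:\alpha\to\sigma$ from an aggregate. After composing with the $t_{\tau^v}$, we may assume that the $\tau^v$ are aggregates. By (Γ2), $k$ then consists of a reordering and isomorphisms of corollas. Therefore
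$$
g=t_\sigma\circ\bigsqcup_v g_v,\qquad g_v:\alpha^v\to\sigma_v,
$$
where $\alpha^v$ is the part of $\alpha$ sent to $v$. Since $t_\sigma$ is bijective on flags and vertices, $\psi(g)$ determines each $\psi(g_v)$. So the $g_v$ are unique by (Γ1). When $\sigma$ is an aggregate, this is heredity.

For general $\sigma$, it says that $g$ factors uniquely through $t_\sigma$. Thus $\sigma\mapsto\bar\sigma$ is a functor $\Gamma\to\Lambda$, and $t$ is natural. By (Γ2), it is a tensor functor which inverts graftings, and $t$ is monoidal. Composition with this functor is inverse to restriction, because a $\Gamma$-operad inverts each $t_\sigma$. ∎

**1.3. Ground categories.** For a hereditary category $\Lambda$ with finite Hom sets, we need only the following colimits:

(C) The category $\mathcal G$ has finite colimits and, for each corolla $c$, coproducts indexed by the isomorphism classes of $\Lambda/c$. The tensor product preserves them in each variable.

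This holds in the setting of 0.1. Finite colimits exist and are preserved because $\mathcal G$ is abelian and $\otimes$ is exact. The assumption of [BM, 1.5.5] provides colimits over the groupoid of morphisms $\tau\to c$, preserved by $\otimes$. Applied to functors constant on each component, it gives the coproducts.

By (1.1) and iteration, (C) also provides coproducts indexed by objects or morphisms of a skeleton of any $\Lambda/\sigma$, and $\otimes$ preserves them. Since $\otimes$ preserves epimorphisms too, a tensor product of jointly epimorphic families of this size is jointly epimorphic.

Write $[U,Z]$ for $\underline{\mathrm{cohom}}(U,Z)$. By definition, morphisms $U\to Y\otimes Z$ correspond naturally to morphisms $[U,Z]\to Y$, which we call their *transposes*. The coevaluation $U\to[U,Z]\otimes Z$ is the morphism whose transpose is the identity.

## § 2. Inner cohomomorphism operads

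**2.1. Preparation.** Let $\Lambda$ be a hereditary category with finite Hom sets, and let $\mathcal G$ be any symmetric monoidal category satisfying (C). Let $A,B$ be $\Lambda$-operads such that $[-,B(c)]$ exists for each corolla $c$. Put
$$
X(c)=[A(c),B(c)],
$$
with coevaluation $\eta_c:A(c)\to X(c)\otimes B(c)$.

For a morphism $f:\alpha\to c$ into a corolla, put $R(f)=[A(\alpha),B(c)]$, and define
$$
\begin{aligned}
\lambda_f&:R(f)\to X(c), &&\text{the transpose of }\ \eta_c\,A(f),\\
\mu_f&:R(f)\to X(\alpha), &&\text{the transpose of }\ (1\otimes B(f))\,\eta_\alpha .
\end{aligned}
$$
For a general $f=\bigsqcup f_v:\alpha\to\beta$, take the tensor products of these data over $v$. This gives
$$
X(\beta)\xleftarrow{\ \lambda_f\ }R(f)\xrightarrow{\ \mu_f\ }X(\alpha).
$$
If $f$ is an identity, so are $\lambda_f$ and $\mu_f$. If $f$ is invertible, they are invertible, and $\lambda_f\mu_f^{-1}$ is the isomorphism $X(f)$ given by transport of structure.

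Let $F$ be an operad. Families $u_c:A(c)\to F(c)\otimes B(c)$ correspond to families $x_c:X(c)\to F(c)$ through $u_c=(x_c\otimes1)\eta_c$. Such a $u$ is a morphism of operads exactly when
$$
u_c\,A(f)=(F(f)\otimes B(f))\,u_\alpha\qquad\text{for all }f:\alpha\to c.
$$
The two sides have transposes $x_c\lambda_f$ and $F(f)x_\alpha\mu_f$. Tensoring over vertices, we find that *morphisms $A\to F\bigcirc B$ are the same as families $(x_c)$ with*
$$
x_\beta\,\lambda_f=F(f)\,x_\alpha\,\mu_f\qquad\text{for all }f:\alpha\to\beta.\tag{2.1}
$$

Let $S$ be a class of corollas. We say that $A$ is *generated on $S$* if, for each corolla $c$, the maps $A(f)$ are jointly epimorphic as $f:\alpha\to c$ runs over morphisms from aggregates of corollas in $S$.

**2.2. Proposition.** *There are a $\Lambda$-operad $E$ and a morphism $\delta:A\to E\bigcirc B$ with the following properties.*

*a) For every operad $F$, the map $p\mapsto(p\bigcirc1)\delta$ is a bijection*
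$$\mathrm{Hom}(E,F)\to\mathrm{Hom}(A,F\bigcirc B).$$

*b) If $A$ is generated on $S$, so is $E$.*

*c) If all morphisms into a corolla $c$ are invertible, then $E(c)=X(c)$ and $\delta_c=\eta_c$.*

**Proof.** *(i) Construction.* A *cowedge over $\sigma$* with values in $Y$ is a family $y_g:X(\beta)\to Y$, indexed by morphisms $g:\beta\to\sigma$, such that
$$
y_g\,\lambda_f=y_{gf}\,\mu_f\qquad\text{for all }\ \alpha\xrightarrow{f}\beta\xrightarrow{g}\sigma.\tag{2.2}
$$
For invertible $f$ this says $y_{gf}=y_gX(f)$. Since $R,\lambda,\mu$ are compatible with isomorphisms, a cowedge can be specified, and (2.2) checked, on any full subcategory equivalent to $\Lambda/\sigma$. Using a skeleton, we obtain a universal cowedge $\xi_g:X(\beta)\to E(\sigma)$, where
$$
E(\sigma)=\mathrm{coeq}\Big(\coprod_{\alpha\xrightarrow{f}\beta\to\sigma}R(f)\ \rightrightarrows\ \coprod_{\beta\to\sigma}X(\beta)\Big).\tag{2.3}
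$$
For $h:\sigma\to\sigma'$, the family $(\xi_{hg})$ is a cowedge over $\sigma$. So the rule $E(h)\xi_g=\xi_{hg}$ makes $E$ a functor.

*(ii) $E$ is an operad.* By (1.1), a cowedge over $\sigma\sqcup\sigma'$ is a family $y_{g,g'}:X(\beta)\otimes X(\beta')\to Y$ such that
$$
y_{g,g'}\,(\lambda_f\otimes\lambda_{f'})=y_{gf,\,g'f'}\,(\mu_f\otimes\mu_{f'}).
$$
It suffices to require this when $f$ or $f'$ is an identity, since the general case follows by applying these two cases in turn. Thus $y$ is a cowedge in each variable separately. As $\otimes$ preserves the colimits (2.3) in each variable, such families are the same as morphisms $E(\sigma)\otimes E(\sigma')\to Y$. We get an isomorphism
$$
E(\sigma)\otimes E(\sigma')\cong E(\sigma\sqcup\sigma')
$$
which identifies $\xi_g\otimes\xi_{g'}$ with $\xi_{g\sqcup g'}$. This formula shows that it is natural, associative and symmetric. For symmetry, use (2.2) with $f$ the interchange of $\beta$ and $\beta'$.

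*(iii) The universal property.* Put $e_\beta=\xi_{\mathrm{id}_\beta}:X(\beta)\to E(\beta)$. By (i) and (ii),
$$
\xi_g=E(g)\,e_\beta,\qquad e_\beta=\bigotimes\nolimits_v e_{\beta_v}.
$$
Equation (2.2) for $g=\mathrm{id}$ is equation (2.1) for $e$. So $e$ defines a morphism $\delta:A\to E\bigcirc B$.

Now let $x$ satisfy (2.1). A morphism $p:E\to F$ with $pe=x$ must obey
$$
p_\sigma\,\xi_g=F(g)\,x_\beta.\tag{2.4}
$$
By (2.1), the right-hand sides form a cowedge over $\sigma$, so (2.4) has a unique solution $p_\sigma$. Composing with the $\xi_g$ shows that $p$ is natural, and composing with the $\xi_g\otimes\xi_{g'}$ shows that it is monoidal. Taking $g=\mathrm{id}$ gives $pe=x$. This proves a).

*(iv) Generators.* Fix $g:\beta\to c$, and let $f:\alpha\to\beta$ run over morphisms from aggregates of corollas in $S$. We have
$$\lambda_f=\bigotimes\nolimits_v\,[A(f_v),B(\beta_v)].$$
These maps are jointly epimorphic: for each $v$ the $A(f_v)$ are, and this property is preserved by the left adjoint $[-,B(\beta_v)]$ and by $\otimes$. The $\xi_g$ are also jointly epimorphic. Hence, as $g$ and $f$ vary, so are the maps
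$$
\xi_g\,\lambda_f=\xi_{gf}\,\mu_f=E(gf)\,e_\alpha\,\mu_f .
$$
Therefore the $E(gf)$ are jointly epimorphic, which proves b).

In case c), the object $\mathrm{id}_c$ with its identity morphism is a skeleton of $\Lambda/c$. So $e_c$ is an isomorphism. ∎

**2.3. Pairs as operads.** Let $\Lambda$ be the category of aggregates in $\Gamma$. An object of $\Lambda^+$ is an aggregate with some of its vertices *marked*. A morphism of $\Lambda^+$ is a morphism $f:\alpha\to\beta$ of $\Lambda$ such that, for each marked vertex $v$ of $\beta$, the part $\alpha^v$ is one marked corolla and $f_v$ is invertible.

This condition is stable under composition and is imposed vertex by vertex, so $\Lambda^+$ is hereditary. Each aggregate has finitely many markings, so (C) holds for $\Lambda^+$.

**2.3.1. Lemma.** *The category of $\Lambda^+$-operads is equivalent to the category of pairs, compatibly with $\bigcirc$. Presentations correspond to operads generated on the marked corollas.*

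**Proof.** A $\Lambda^+$-operad restricts to an operad $A$ on unmarked aggregates and to a collection $A_1$ on marked corollas. Erasing the mark of a corolla is a morphism of $\Lambda^+$, and it gives $i_A:A_1\to A$.

Conversely, given a pair, let $A^+$ be $A_1$ on marked corollas and $A$ on unmarked ones. Let $i_\alpha:A^+(\alpha)\to A(\alpha)$ apply $i_A$ at the marked vertices. A morphism $f$ into a marked corolla is an isomorphism, and we put $A^+(f)=A_1(f)$. A morphism $f$ into an unmarked corolla is an erasure of marks followed by a morphism of $\Lambda$, and we put $A^+(f)=A(f)\,i_\alpha$.

Naturality of $i_A$ gives $i_\beta A^+(f)=A(f)\,i_\alpha$ for every $f:\alpha\to\beta$, so $A^+$ respects composition. The same description of morphisms shows that the two constructions are inverse, and that morphisms of $\Lambda^+$-operads are morphisms of pairs. The remaining assertions follow by comparing definitions. ∎

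**2.4. Proof of Theorem 0.1.1.** Apply Proposition 2.2 to $\Lambda^+$ and translate by Lemmas 1.2.2 and 2.3.1. We obtain a pair $\mathcal E=(i_E:E_1\to E)$ and a morphism $\mathcal A\to\mathcal E\bigcirc\mathcal B$ which induces, for *every* pair $\mathcal F$, a bijection
$$
\mathrm{Hom}(\mathcal E,\mathcal F)\cong\mathrm{Hom}(\mathcal A,\mathcal F\bigcirc\mathcal B).\tag{2.5}
$$
All morphisms into a marked corolla are invertible. So, by 2.2 c), $E_1=\underline{\mathrm{cohom}}(A_1,B_1)$, and the universal morphism has the form $(\eta,\delta)$. By 2.2 b), $\mathcal E$ is a presentation. Put $\delta_1=(i_E\bigcirc1)\eta$.

Take $\mathcal F=(\mathrm{id}:F\to F)$ in (2.5). The left side is the set of operad morphisms $p:E\to F$. The right side is the set of objects $(F,u,u_1)$ of $\mathcal A\Rightarrow\mathcal B$ with the given $F$. The bijection sends $p$ to $u=(p\bigcirc1)\delta$ and $u_1=(p\bigcirc1)\delta_1$. Hence $(E,\delta,\delta_1)$ is initial, which proves a) and b).

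For a presentation $\mathcal F$, the bijection (2.5) gives the unique morphism $(p_1,p)$ required in c). It satisfies $(p\bigcirc1)\delta=u$ and $(p\bigcirc1)\delta_1=(i_F\bigcirc1)u_1$, so $p$ is the canonical morphism. ∎

**2.5. Remarks.** a) In [BM, 2.4] the product of two presentations $\mathcal F,\mathcal B$ is the suboperad of $F\bigcirc B$ generated by $F_1\bigcirc B_1$. Since $A_1$ generates $A$, every morphism of pairs $\mathcal A\to\mathcal F\bigcirc\mathcal B$ lands in this suboperad. Thus (2.5) is also the adjunction (2.10) of that paper.

b) The proof uses only (C) and the functors $[-,B(c)]$ and $[-,B_1(c)]$. The theorem therefore holds in every symmetric monoidal category where these are available. One example is the category of all vector spaces, when the components of $B$ and $B_1$ are finite-dimensional. Moreover, (2.5) holds for arbitrary pairs. The hypothesis that $A_1$ generates $A$ is used only to show that $E_1$ generates $E$.

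c) Proposition 2.2 also covers Manin's theorem for algebras without unit, generated by finite-dimensional subspaces $A_1,B_1$, although $[-,B]$ need not exist there. Take positive integers as corollas. A morphism $(n_w)_{w\in W}\to n$ is a linear order on $W$, allowed when $\sum n_w\le n$, and composition is substitution of orders.

Let $A(n)$ and $B(n)$ be the finite-dimensional spans of products of at most $n$ generators. An algebra $F$ gives a constant operad, and operad morphisms $A\to F\bigcirc B$ are exactly the homomorphisms $A\to F\otimes B$ sending $A_1$ into $F\otimes B_1$. Hence $\varinjlim E(n)$ is the universal algebra. By 2.2 b) and c), it is generated by the image of $E(1)=A_1\otimes B_1^*$.
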